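\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{On meromorphic functions of formal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ord}{\operatorname{ord}}
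\newcommand{\dv}{\operatorname{div}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\begin{abstract}
We prove that the field of meromorphic functions on a connected smooth formal
scheme with proper reduction is either finitely generated, of transcendence
degree at most the dimension, or of transcendence degree at least
$2^{\aleph_0}$. No positivity is assumed, and the characteristic is arbitrary.
For a completion of a projective manifold, one adjoint line bundle decides
between the two cases. This characterizes the condition G2 of Hironaka and
Matsumura. We apply the result to closures of formal subschemes and to leaves
of foliations.
\end{abstract}

\maketitle

\section*{Introduction}

The closure of a formal subscheme can have larger dimension than the subscheme
itself. Yasuda \cite{Yasuda} studied this phenomenon, and met it in the family
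of formal leaves of a foliation along a curve. Its global form is the
algebraicity problem: when does a formal scheme $\cX$ of dimension $d$, lying
along a proper variety in a projective space, have a Zariski closure of
dimension $d$? The function field of any such closure is a subfield of the
field $K(\cX)$ of meromorphic functions. The purpose of this paper is to
determine how large $K(\cX)$ can be.

Hironaka and Matsumura \cite{HM} called a connected closed subset $Y$ of a
variety $X$ \emph{G3} if $K(X_{/Y})=K(X)$, and \emph{G2} if $K(X_{/Y})$ is
finite over $K(X)$. Hartshorne \cite{Ha68} bounded the transcendence degree of
$K(\cX)$ when the normal bundle is ample. The algebraicity criteria of Bost
\cite{Bost}, Bogomolov and McQuillan \cite{BM} and Chen \cite{Chen} are of the
same kind: a positivity hypothesis bounds the growth of the number of sections
of $L^m$ for a line bundle $L$. Without positivity, $K(\cX)$ can be as large as
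a field of power series. To our knowledge the intermediate cases had not been
excluded. For instance, $K(X_{/Y})$ might have been an infinite algebraic
extension of $K(X)$, or the function field of a variety of larger dimension.

We show that there is no intermediate case (Theorem \ref{thm-dichotomy}).
\emph{If $\cX$ is smooth and connected of dimension $d$, with proper reduction,
then $K(\cX)$ is either finitely generated of transcendence degree at most $d$,
or of transcendence degree at least $2^{\aleph_0}$. The first case occurs
exactly when every vector bundle has a finite dimensional space of sections.}

We also show that one line bundle suffices for the test
(Theorem \ref{thm-bound}). \emph{If $X$ is smooth and projective of dimension
$d$ and $L$ is very ample, then for every connected closed $Y\ne\emptyset$,}
\[
 (L^d)\cdot[K(X_{/Y}):K(X)]\le h^0(X_{/Y},\omega_X\otimes L^{d+1}),
\]
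\emph{and one side is finite if and only if the other is.} Consequently $Y$ is
G2 if and only if $H^{d-1}(X\setminus Y,\cF)$ is finite dimensional for every
coherent $\cF$. This is the finiteness counterpart of a statement of Speiser
\cite{Speiser} on G3; see Remark \ref{rem-Speiser}. The same test tells whether
all projective embeddings of a formal scheme have closures of the expected
dimension (Corollary \ref{cor-closure}). Our results are global, and do not
decide when the pseudo-closures of \cite{Yasuda} are Noetherian.

The main task is to turn one transcendental function into infinitely many
sections of a fixed bundle. In characteristic zero we cannot apply a vanishing
theorem on $\cX$. Instead we approximate the graph of the function by an
algebraic hypersurface, to an order much larger than its degree, and apply the
Kawamata--Viehweg theorem there. The resulting forms acquire poles when carried
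back to $\cX$. We show that a multiplier ideal of very small degree removes
these poles to any prescribed order.

Several ingredients are borrowed. The auxiliary polynomials come from Siegel's
method, Lemma \ref{lem-Izumi} is an inequality of Izumi's type \cite{Izumi},
and Proposition \ref{prop-approx} is analogous to the passage from small
polynomial values to algebraic approximations in \cite{DS}. Bounding degrees
of coverings by formal sections is an idea of Napier and Ramachandran
\cite{NR}. In positive characteristic we use the Cartier operator as in
Christol's theorem \cite{Christol}.

\subsection*{Conventions}

We work over an algebraically closed field $k$. The number $h^0$ and the degree
of a field extension are allowed to be $\infty$. Formal schemes are Noetherian
and adic. Bundles and divisors on them need not be algebraizable.

\section{Preliminaries}

In this section, we fix terminology and prove two lemmas on infinite
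dimensional spaces of sections. The characteristic is arbitrary.

\subsection{Formal manifolds}

\begin{defn}
A \emph{formal manifold} of dimension $d$ is a connected formal scheme $\cX$
over $k$ such that its reduced subscheme of definition $Y$ is of finite type,
and its completed local rings at closed points are isomorphic to
$k[[y_1,\dots,y_d]]$. It is \emph{proper} if $Y$ is proper over $k$.
\end{defn}

We write $I$ for the ideal of $Y$. The affine rings of $\cX$ are regular and
excellent. The complete module of differentials $\Omega^1_\cX$ is locally free
of rank $d$, and we put $\omega_\cX=\Omega^d_\cX$. A nonzero section of a vector
bundle has a nonzero germ at each point $\xi$. Its \emph{order} at $\xi$ is its
$\fm_\xi$-adic order. The same notion makes sense for a section modulo $I^t$,
provided that the order is less than $t$.

The global sections of the sheaf of total quotient rings form a field
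$K=K(\cX)$ \cite[\S1]{HM}. The local rings are factorial, so each element of
$K$ has a Cartier divisor of poles. Hence finitely many elements of $K$ can
always be written as ratios of sections of one line bundle.

\begin{defn}
The \emph{rank} of $\cX$ is the largest $e\le d$ for which there exist
$x_1,\dots,x_e\in K$ with $dx:=dx_1\wedge\dots\wedge dx_e\neq0$. A \emph{frame}
$(L,s)$ consists of a line bundle $L$ and sections $s_0,\dots,s_e$ such that
the functions $x_i=s_i/s_0$ have this property.
\end{defn}

The $x_i$ are then algebraically independent. A frame gives a nonzero section
\[
 \varpi(s):=s_0^{e+1}dx
 =\sum_i(-1)^is_i\,ds_0\wedge\dots\wedge\widehat{ds_i}\wedge\dots\wedge ds_e
\]
of $\Omega^e_\cX\otimes L^{e+1}$.

\subsection{Infinite dimensional spaces of sections}

From now on $\cX$ is a proper formal manifold.

\begin{lem}\label{lem-ML}
Let $\cE$ be a vector bundle and $\xi$ a point of $\cX$. Suppose that for each
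$j$ there exists $j'$ such that, for all large $t$, some global section of
$\cE/I^t\cE$ has order between $j$ and $j'$ at $\xi$. Then $h^0(\cE)=\infty$.
\end{lem}

\begin{proof}
The spaces $N_t=H^0(\cE/I^t\cE)$ are finite dimensional, with limit
$H^0(\cE)$. By the Mittag-Leffler property, $H^0(\cE)$ and $N_t$ have the same
image in $N_{j'+1}$ for large $t$. So $\cE$ has nonzero sections of arbitrarily
large order at $\xi$.
\end{proof}

The next proof adapts the classical argument with lacunary series.

\begin{lem}\label{lem-lacunary}
\begin{enumerate}
\item If some vector bundle has $h^0=\infty$, then so does some line bundle.
\item If $M$ is a line bundle with $h^0(M)=\infty$, then there are
$2^{\aleph_0}$ algebraically independent ratios of sections of $M$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Choose sections with $\tau=\tau_1\wedge\dots\wedge\tau_r\ne0$ and $r$
maximal. Every section is of the form $\sum f_i\tau_i$ with $f_i\in K$, and
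$f_i\tau$ is regular by Cramer's rule. So $f_i\in H^0(\cO(D))$, where $D$ is the
divisorial part of the zeros of $\tau$.

2. Fix a section $\sigma_0\neq0$, and let $v$ be the order at a closed point.
There are nonzero sections of $I^tM$ for every $t$. On a finite dimensional
space, $v$ takes finitely many values. So we can choose inductively nonzero
$\sigma_n\in H^0(I^nM)$ such that $f_n=\sigma_n/\sigma_0$ satisfies
\begin{equation}\label{eq-lacunary}
 v(f_n)>v(g)\ge 0
\end{equation}
for every nonzero $g\in K$ that is a polynomial of degree $\le n$ in
$f_1,\dots,f_{n-1}$. Take $2^{\aleph_0}$ infinite subsets $\Sigma$ of the
positive integers with finite pairwise intersections, and put
$f_\Sigma=(\sum_{n\in\Sigma}\sigma_n)/\sigma_0$.

Suppose that $R(f_{\Sigma_1},\dots,f_{\Sigma_l})=0$, where $R\ne0$ has minimal
degree and involves the first variable. Let $a_n\in K^l$ be the vector of
partial sums over the indices less than $n$. Then $v(R(a_n))\ge v(f_n)$, so
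$R(a_n)=0$ for $n\ge\deg R$. If $n\in\Sigma_1$ is large, it lies in no other
$\Sigma_i$, and
\[
 0=R(a_{n+1})=\sum_iR_i(a_n)f_n^i,
\]
where the $R_i$ are the Taylor coefficients of $R$ in the first variable. By
\eqref{eq-lacunary} the nonzero terms have distinct orders, so every
$R_i(a_n)$ vanishes. In the limit,
$R_i(f_{\Sigma_1},\dots,f_{\Sigma_l})=0$ for all $i$. This contradicts the
minimality of $\deg R$.
\end{proof}

\section{Sections of adjoint bundles in characteristic zero}

In this section, $k$ has characteristic zero. We prove the following.

\begin{thm}\label{thm-zero}
Let $\cX$ be a proper formal manifold of rank $e$, with a frame $(L,s)$. Then
$[K:k(x)]\le h^0(\Omega^e_\cX\otimes L^{e+1})$.
\end{thm}

If $e=0$ then $K=k$, so we suppose $e\ge1$.

\subsection{Modifications}

A \emph{modification} $\pi:\cX'\to\cX$ is a composition of blowups of nonzero
coherent ideals such that $\cX'$ is again a formal manifold. Put
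$\omega_\pi=\omega_{\cX'}\otimes\pi^*\omega_\cX^{-1}$. We use three facts.
\begin{enumerate}
\item[(M1)] Every nonzero coherent ideal becomes invertible on some
modification \cite[Th.\ 1.1.11 and 1.1.13]{Temkin}.
\item[(M2)] $\pi_*\omega_\pi=\cO_\cX$ and $R^1\pi_*\omega_\pi=0$. Indeed, $\pi$
is locally the completion of a projective birational morphism of excellent
regular schemes. Such a morphism satisfies $R\pi_*\cO=\cO$
\cite[Th.\ 1.1]{CR}, and duality gives the assertion.
\item[(M3)] There is a natural inclusion
\[
 \Omega^e_{\cX'}\subset\mathcal Hom(\pi^*\Omega^{d-e}_\cX,\omega_{\cX'})
 =\pi^*\Omega^e_\cX\otimes\omega_\pi .
\]
\end{enumerate}
By (M2) and (M3), the sections of $\Omega^e_{\cX'}\otimes\pi^*L^{e+1}$ come
from $\cX$. So, in order to construct sections, we may pass to a modification
and remove the common divisor of the $s_i$ from $L$. We thus suppose that
\emph{the $s_i$ have no common zero}.

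\subsection{Forms on coverings of the projective space}

Let $S_0,\dots,S_e$ be the coordinates of $\PP^e$. Then $\varpi=S_0^{e+1}dx$
generates $\omega_{\PP^e}(e+1)$. We write $H$ for the divisor $\{S_0=0\}$ and
for its pullbacks.

In this subsection $Z$ is a smooth projective variety of dimension $e$, and
$\Delta$ is a $\QQ$-divisor on $Z$ with simple normal crossing support, not
necessarily effective. The next lemma is standard; compare
\cite[\S9.4]{Laz}.

\begin{lem}\label{lem-gg}
Let $\mu:Z\to V$ be a generically finite morphism onto a smooth projective
variety. Let $N$ and $\Theta$ be divisors on $V$, with $\mu^*N-\Delta$ nef and
big and $\Theta$ very ample. Then
$\mu_*\cO(K_Z-\fl\Delta)\otimes\cO(N+e\Theta)$ is globally generated.
\end{lem}

\begin{proof}
By the absolute and relative Kawamata--Viehweg theorems, the sheaf
$\mu_*\cO(K_Z-\fl\Delta)\otimes\cO(N+i\Theta)$ has no higher cohomology for
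$i\ge0$. Apply Castelnuovo--Mumford regularity.
\end{proof}

\begin{lem}\label{lem-pullback}
Let $O$ be a discrete valuation ring over $k$ with valuation $u$, equipped with
a $k$-derivation into a finite free module. Let
$\psi:\operatorname{Spec}O\to Z$ be dominant. Let $\eta$ be a rational
$e$-form on $Z$ with values in a line bundle, such that
$\dv\eta\ge\fl\Delta$. Then $u(\psi^*\eta)\ge\fl{u(\psi^*\Delta)}$.
\end{lem}

\begin{proof}
Choose local coordinates $\tau_1,\dots,\tau_e$ near the image of the closed
point, such that $\tau_1,\dots,\tau_l$ define the components of $\Delta$
through it. Let $\delta_i$ be their coefficients. The case $l=0$ is clear.
Otherwise $\eta$ is a regular multiple of
\[
 \prod_{i\le l}\tau_i^{\fl{\delta_i}+1}\cdot
 \bigwedge_{i\le l}\frac{d\tau_i}{\tau_i}\wedge\bigwedge_{i>l}d\tau_i .
\]
The pullback of the wedge product has at most a simple pole. The order of the
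first factor is an integer greater than
$\sum\delta_iu(\tau_i)=u(\psi^*\Delta)$.
\end{proof}

\begin{prop}\label{prop-algebraic}
Every finite extension of $k(x)$ contained in $K$ has degree at most
$h^0(\Omega^e_\cX\otimes L^{e+1})$.
\end{prop}

\begin{proof}
Let $\mu:Z\to\PP^e$ be a smooth projective model of the extension. The sheaf
$(\mu_*\omega_Z)(e+1)$ has rank $\deg\mu$ and is globally generated by Lemma
\ref{lem-gg}. So it has at least $\deg\mu$ independent sections $h\varpi$, with
$h\in k(Z)\subset K$. By the valuative criterion and Lemma \ref{lem-pullback},
$h\varpi(s)$ is regular at each height one prime of each local ring of $\cX$.
Hence it is regular.
\end{proof}

We need a version with a prescribed order of vanishing. Let $V\to\PP^e$ be a
birational morphism from a smooth projective variety, and let $D_0\subset V$ be
a prime divisor not contained in $H$. Let $v=n_0\ord_{D_0}$, where $n_0$ is a
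positive integer.

\begin{lem}\label{lem-order}
There is a constant $C$, depending only on $V$ and $v$, with the following
property. Let $Z\to V$ be generically finite and surjective, let
$\Delta\equiv\frac12H$, and let $v'$ be an integer valued extension of $v$ to
$k(Z)$. Then there exists $h\in k(Z)^*$ with
\[
 \dv(h\varpi)\ge\fl\Delta\quad\text{and}\quad|v'(h)-v'(\Delta)|\le C .
\]
\end{lem}

\begin{proof}
We have $v'=n'\ord_D$ for a prime divisor $D$ over $D_0$, of ramification index
$n_0/n'$. If $k_0=\ord_{D_0}\varpi$, the Hurwitz formula gives
\[
 0\le v'(\dv\varpi)=n_0(k_0+1)-n' .
\]
So $\dv(h\varpi)\ge\fl\Delta$ implies $v'(h)\ge v'(\Delta)-n_0(k_0+1)$.

Since $H$ is big on $V$, there is a very ample divisor $\Theta=bH-F$ with
$F\ge0$. Apply Lemma \ref{lem-gg} on $V$ with $N=H$. The map $Z\to V$ is finite
over the generic point of $D_0$. Hence some section of
$K_Z-\fl\Delta+H+e\Theta$ generates this line bundle at the generic point of
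$D$. Regard it as a section $h_0\,dx$ of $K_Z-\fl\Delta+(1+eb)H$. Then
$v'(h_0)\le v'(\Delta)+e\,v(F)$.

By Lemma \ref{lem-gg} on $\PP^e$, we can write $h_0=\sum q_ih_i$ with
$q_i\in k[x]$ and $\dv(h_i\varpi)\ge\fl\Delta$. As $v(q_i)\ge0$, some $h_i$
satisfies $v'(h_i)\le v'(h_0)$.
\end{proof}

\subsection{Orders of vanishing}\label{subsec-orders}

In view of Proposition \ref{prop-algebraic}, it remains to prove that
$h^0(\Omega^e_\cX\otimes L^{e+1})=\infty$ when some $w\in K$ is transcendental
over $k(x)$. We fix such a $w$ for the rest of this section.

Then $\cX$ is not an ordinary variety, so $I\ne0$. If $d=1$, then
$\cX=\Spf k[[y]]$ and there is nothing to prove. So let $d\ge2$. By (M1) we may
suppose that $Y$ is a divisor, and that $w=\sigma_1/\sigma_0$ for two sections
of a line bundle $M$ without common zero. It remains true that any $e+1$
elements of $k(x,w)$ have dependent differentials.

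Let $Y_i$ be the components of $Y$, let $v_i$ be the order along $Y_i$, and put
$v=v_1$. After linear changes of $s$ and of $\sigma=(\sigma_0,\sigma_1)$, we
have $v(s_0)=v(\sigma_0)=0$. Choose birational morphisms $Y_i'\to Y_i$ from
smooth projective varieties. Choose a general closed point of $Y_1$, and a
regular system of parameters $y_1,\dots,y_d$ there such that $y_1$ defines
$Y_1$. The lexicographically least exponent of a power series defines a
valuation $\nu$ with values in $\ZZ^d$, whose first coordinate is $v$. On a
vector space of dimension $n$ it takes exactly $n$ finite values.

\begin{lem}\label{lem-Izumi}
There is a constant $C$ such that, for $0\le a,b\le m$ and every nonzero
$f\in H^0(L^a\otimes M^b)$,
\[
 v_i(f)\le C(m+v_j(f))\ \text{ for all }i,j,\qquad|\nu(f)|\le C(m+v(f)).
\]
In particular, for each $n$ there exists $T$ such that $v(f)>Tm$ implies that
$f$ vanishes modulo $I^{nm}$.
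\end{lem}

\begin{proof}
The section $f$ induces a nonzero section of
$L^a\otimes M^b(-\sum_lv_l(f)Y_l)$ on $Y_j'$. So this bundle has nonnegative
degree for a fixed polarization. The degree of $Y_l$ on $Y_j'$ is nonnegative
for $l\ne j$, and positive if moreover $Y_l$ meets $Y_j$. This gives the first
inequality for components that meet. The general case follows since $Y$ is
connected.

The last $d-1$ coordinates of $\nu(f)$ form the flag valuation of the induced
section of $L^a\otimes M^b(-v(f)Y_1)$ on $Y_1'$. Choose an ample $N$ on $Y_1'$
such that $N\otimes L^{-1}$, $N\otimes M^{-1}$ and $N(Y_1)$ have nonzero
sections. Multiplying by these, we obtain a section of $N^{a+b+v(f)}$, and no
coordinate of the valuation decreases. The second inequality follows from the
boundedness of the Okounkov body of $N$ \cite[\S1]{LM}.
\end{proof}

Let $A=k[x,w]$, a polynomial ring on which $v\ge0$. Let $A_m$ be the space of
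polynomials of degree at most $m$. We write $P'=\partial P/\partial w$.

\begin{lem}\label{lem-rank}
There is an integer $C_0\ge1$ with $v(q)\le C_0\deg q$ for all nonzero
$q\in k[x]$. The groups $\nu(k(x)^*)$ and $\nu(k(x,w)^*)$ both have rank $e$.
\end{lem}

\begin{proof}
Since $dx\ne0$, there are formal meromorphic vector fields $\partial_i$ at the
chosen point with $\partial_ix_j=\delta_{ij}$. They lower $v$ by at most a
constant $C_0$. Applying $\deg q$ suitable ones to $q$ gives a nonzero
constant. This proves the first assertion.

By Lemma \ref{lem-Izumi}, the $\binom{m+e}{e}$ values of $\nu$ on
$k[x]\cap A_m$ lie in a ball of radius $O(m)$. So $\nu(k(x)^*)$ has rank at
least $e$. Conversely, if $\nu(f_0),\dots,\nu(f_e)$ are linearly independent,
then the leading term of $\bigwedge df_i/f_i$ is
$\bigwedge d\log y^{\nu(f_i)}\ne0$. This cannot happen in $k(x,w)$.
\end{proof}

For $T\ge C_0$, consider the semigroup
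\[
 \Gamma=\Gamma(T)=\{(m,\nu(P))\mid m\ge1,\ 0\ne P\in A_m,\ v(P)\le Tm\}.
\]
Its slice $\Gamma_m$ lies in a ball of radius $O(m)$ in a lattice of rank $e$.
Hence
\begin{equation}\label{eq-count}
 \dim A_m/\{P\in A_m\mid v(P)>Tm\}=\#\Gamma_m=O(m^e).
\end{equation}

\begin{lem}\label{lem-Siegel}
\begin{enumerate}
\item For each $T$ there exists $n$ such that, for all large $r$, some nonzero
$P\in A$ has $\deg_xP\le r$, $\deg_wP\le n$ and $v(P)>Tr$.
\item For each $\delta\ge0$ there exists $P\in A$ with $v(P')<v(P)-\delta$.
\item The restriction of $v$ to $k(x)$ is of the form considered in Lemma
\ref{lem-order}.
\end{enumerate}
\end{lem}

\begin{proof}
1. For $r\ge n$, the polynomials with these degree bounds form a subspace of
$A_{2r}$ of dimension $(n+1)\binom{r+e}{e}$. If $n$ is large, this exceeds
$\#\Gamma_{2r}$.

2. Suppose not. Take $P$ as in 1 with $T=C_0+1$, and differentiate it
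$\deg_wP$ times. We obtain a nonzero element of $k[x]\cap A_r$, so
$C_0r>(C_0+1)r-n\delta$. This is false for large $r$.

3. By 1, $v$ is nontrivial on $k(x,w)$. By Lemma \ref{lem-rank}, it is then
nontrivial on $k(x)$, and $k(x)$ contains $e-1$ elements with $v=0$ and
independent values of $\nu$. Their residues are algebraically independent. So
$v$ is divisorial on $k(x)$, and by Zariski's theorem its center on some smooth
projective $V\to\PP^e$ is a divisor. This divisor is not contained in $H$,
because $v\ge0$ on $k[x]$.
\end{proof}

\subsection{Approximation by hypersurfaces}

In order to apply Hensel's lemma, we need a small polynomial whose derivative
is not small.

We use the following theorem (\cite[Cor.\ 1.16]{KK}; see also
\cite[Prop.\ 2.1]{LM}). Suppose that a semigroup
$\Gamma\subset\ZZ_{>0}\times\ZZ^e$ generates the group $\ZZ^{e+1}$, and that
$\bigcup_m\Gamma_m/m$ is bounded. Then $\#\Gamma_m/m^e$ converges to the volume
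of the convex hull of this set.

\begin{prop}\label{prop-approx}
For each $T$ and all large $m$, there is an irreducible $G\in A_m$ with
\[
 v(G)>Tm\quad\text{and}\quad v(G')\le(C_0+1)m .
\]
\end{prop}

\begin{proof}
We may suppose $T>C_0$. We first ignore irreducibility.

The semigroup $\Gamma=\Gamma(T)$ contains $(1,0)$, and generates a group
$\ZZ\times\Lambda$ with $\Lambda$ of rank $e$. The volume of a bounded convex
hull is the supremum of the volumes of the hulls of finite subsets. So there is
a finitely generated subsemigroup $\Gamma^0$, generating the same group, with
\begin{equation}\label{eq-gap}
 \#\Gamma_m-\#\Gamma^0_m\le\frac{m^e}{2\,e!}\qquad(m\gg0).
\end{equation}
Let $P_1,\dots,P_l$ be polynomials realizing its generators. Choose
$\delta\ge0$ with $v(P_i')\ge v(P_i)-\delta$ for all $i$. By the Leibniz rule,
every monomial in the $P_i$ satisfies the same inequality.

For each element of $\Gamma^0_m$ choose one such monomial in $A_m$ realizing
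it, and let $U_m$ be their span. The chosen monomials have distinct values of
$\nu$. So the order of a linear combination is the least order of its terms.
Thus $\dim U_m=\#\Gamma^0_m$, and
\begin{equation}\label{eq-U}
 v(g)\le Tm,\qquad v(g')\ge v(g)-\delta\qquad(0\ne g\in U_m).
\end{equation}

By Lemma \ref{lem-Siegel}, there is $P_0$ with $v(P_0')<v(P_0)-\delta$. The
space $P_0k[x]\cap A_m$ has dimension asymptotic to $m^e/e!$. Its nonzero
elements $f$ satisfy
\[
 v(f')<v(f)-\delta,\qquad v(f)\le C_0m+v(P_0).
\]
By \eqref{eq-count} and \eqref{eq-gap}, for large $m$ there are $f$ in this
space and $g\in U_m$, not both zero, such that $G=f-g$ has $v(G)>Tm$. By
\eqref{eq-U}, $f\ne0$. For large $m$ we have $v(f)<Tm$, so $v(g)=v(f)$. Then
$v(g')\ge v(f)-\delta>v(f')$, and
\[
 v(G')=v(f')\le(C_0+1)m .
\]

Finally, apply this with $T+C_0+1$ in place of $T$, and factor $G=\prod G_i$
into irreducibles. Some term $G_i'\prod_{l\ne i}G_l$ of $G'$ has order at most
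$(C_0+1)m$. Since $v\ge0$ on $A$, this bound holds both for $G_i'$ and for
$\prod_{l\ne i}G_l$. So $G_i$ has the required properties.
\end{proof}

\subsection{Discarding poles}

By a \emph{divisor over $Y$} we mean a component $F$ of the reduction of a
modification $\cX'$. Let $u=\ord_F$. For a meromorphic section $\theta$ of
$\cE:=\Omega^e_\cX\otimes L^{e+1}$, we write $u(\theta)$ for its order as a
section of $\cE':=\Omega^e_{\cX'}\otimes\pi^*L^{e+1}$.

\begin{lem}\label{lem-discard}
Let $g$ be a nonzero section of a line bundle such that $g\theta$ is regular.
Let $\lambda$ and $t$ be positive integers, and put $\epsilon=t/\lambda$.
Suppose that for every divisor over $Y$,
\[
 u(g)\le\lambda\,u(I)\quad\Longrightarrow\quad u(\theta)\ge\fl{\epsilon\,u(g)}.
\]
If $v(g)<\lambda$, then some global section of $\cE/I^t\cE$ agrees with
$\theta$ modulo $I^t$ at the generic point of $Y_1$.
\end{lem}

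\begin{proof}
Take a modification $\pi:\cX'\to\cX$ on which the ideal $\fb=(g)+I^\lambda$ is
invertible. Write $\fb\cO_{\cX'}=\cO(-B)$ and $I\cO_{\cX'}=\cO(-E)$. The
divisor $D=\lambda E-B$ is effective. Let $U$ be the open set on which $g$
generates $\fb\cO_{\cX'}$. At a point of the support $|D|$, the ideal
$I^\lambda$ does not generate $\fb\cO_{\cX'}$. Hence $|D|\subset U$.

On $U$ we have $\dv g=B\le\lambda E$. So the poles of $\theta$ on $U$ lie along
components of $E$, and the hypothesis applies to every component that meets
$U$. Therefore
\[
 \theta\in H^0(U,\cE'(-\fl{\epsilon B})).
\]
On $U\setminus|D|$ we have $\epsilon B=tE$, so $\theta$ vanishes there modulo
$I^t$. Thus $\theta$ on $U$ and $0$ on the complement of $|D|$ glue to a global
section of $\cE'/I^t\cE'$.

By (M3), this maps to a section of
$\pi^*\cE\otimes(\omega_\pi/I^t\omega_\pi)$. Since $I$ is invertible, (M2) and
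the projection formula identify the direct image of this sheaf with
$\cE/I^t\cE$. Finally, $\pi$ is an isomorphism over the generic point of $Y_1$,
and the point above it lies in $U$ because $v(g)<\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-zero}}

We claim that there is a constant $C_1$ such that, for all integers $j\ge1$ and
$t>j+C_1$, some section of $\cE/I^t\cE$ has order between $j-C_1$ and $j+C_1$
along $Y_1$. By Lemma \ref{lem-ML}, this gives $h^0(\cE)=\infty$ and proves the
theorem.

Fix $j\ge1$ and $t>C_0$. We regard polynomials in $x$ and $w$ also as
bihomogeneous forms on $\PP^e\times\PP^1$, with coordinates $S_i$ and
$W_0,W_1$. Such forms can be evaluated at $(s,\sigma)$.

\subsubsection*{Step 1. Three polynomials}

By Lemmas \ref{lem-Siegel} and \ref{lem-Izumi}, there is a nonzero polynomial,
of degree at most $r$ in $x$ and of exact degree $n\le r$ in $w$, whose form of
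bidegree $(r,n)$ vanishes at $(s,\sigma)$ modulo $I^{8rt}$. Here $r\ge1$. Let
$R\in k[x]$ be its coefficient of $w^n$, regarded as a form of degree $r$.
Since $\sigma_1$ is a unit wherever $\sigma_0$ vanishes, we have locally
\begin{equation}\label{eq-R}
 R(s)\in(\sigma_0)+I^{8rt}.
\end{equation}

Next, by Lemma \ref{lem-Siegel}, choose $l\ge1$ and a nonzero $P\in A_l$ with
$v(P)\ge16rjl$. Put $c=j/v(P)$, so that $cl\le1/(16r)$.

Finally, for a large $m>v(P)$, put
\[
 \epsilon=\frac1{16rm},\qquad\lambda=16rmt .
\]
By Proposition \ref{prop-approx} and Lemma \ref{lem-Izumi}, there is an
irreducible $G\in A_m$, of bidegree $(m_1,m_2)$ say, with
\begin{equation}\label{eq-G}
 G(s,\sigma)\equiv0\bmod I^{4\lambda},\qquad v(G')\le(C_0+1)m<\lambda .
\end{equation}
We regard $G'$ as the form $\partial G/\partial W_1$, of bidegree
$(m_1,m_2-1)$. Let $Z_0\subset\PP^e\times\PP^1$ be the hypersurface $G=0$, and
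put
\[
 g=G'(s,\sigma)\,\sigma_0^{2m}.
\]

\subsubsection*{Step 2. Hensel's lemma}

Let $F$ be a divisor over $Y$ with $u(g)\le\lambda u(I)$. Let $O$ be the
completed local ring at its generic point, and trivialize $L$ and $M$ there.
We have $u(G(s,\sigma))\ge4\lambda u(I)$ and $u(G'(s,\sigma))\le\lambda u(I)$.
By Hensel's lemma, there exists $\tilde\sigma=(\sigma_0,\tilde\sigma_1)$ with
$\tilde\sigma_1\in O$ and
\begin{equation}\label{eq-Hensel}
 G(s,\tilde\sigma)=0,\qquad u(\tilde\sigma_1-\sigma_1)\ge3\lambda u(I).
\end{equation}
In particular $u(G'(s,\tilde\sigma))=u(G'(s,\sigma))$. The pair
$(s,\tilde\sigma)$ defines a morphism $\psi_F:\operatorname{Spec}O\to Z_0$. It
is dominant, since the $x_i$ are algebraically independent.

This applies to $F=Y_1$, because $v(g)=v(G')<\lambda$. We obtain an integer
valued extension $v'$ of $v|_{k(x)}$ to $k(Z_0)$. By \eqref{eq-Hensel}, $v'$
takes the same values as $v$ on $G'$, $P$ and $R$. In particular these
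polynomials are nonzero on $Z_0$.

\subsubsection*{Step 3. An algebraic form}

Fix $V$ as in Lemma \ref{lem-Siegel}.3, independently of $j$ and $t$. Choose a
projective resolution $Z\to Z_0$ that dominates $V$, on which
\[
 \Delta=\epsilon\dv(G')+c\dv(P)+\frac1{4r}\dv(R)+\frac12H
\]
has simple normal crossing support. Here $\dv$ denotes the principal divisor of
a polynomial in $x$ and $w$. Thus $\Delta\equiv\frac12H$. By \eqref{eq-G} and
Lemma \ref{lem-rank},
\[
 j\le v'(\Delta)\le j+C_0 .
\]
Let $W$, $D_{G'}$ and $D_R$ be the effective divisors on $Z$ cut out by the
forms $W_0$, $G'$ and $R$. The poles of $G'$, $P$ and $R$ are bounded by
$m(H+W)$, $l(H+W)$ and $rH$ respectively. Since $\epsilon m+cl\le1/(8r)$,
\begin{equation}\label{eq-Delta}
 \Delta\ge\epsilon D_{G'}+\frac1{4r}D_R-\frac1{8r}W .
\end{equation}
By Lemma \ref{lem-order}, there is $h\in k(Z)^*$ with
\begin{equation}\label{eq-h}
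 \dv(h\varpi)\ge\fl\Delta,\qquad|v'(h)-j|\le C_2,
\end{equation}
where $C_2$ does not depend on $j$ or $t$.

Since $\fl\Delta\ge-W$, the form $W_0h\varpi$ is a section of
$\omega_Z(e+1,1)$. So it is a section of $\omega_{Z_0}(e+1,1)$, where
$\omega_{Z_0}$ is the dualizing sheaf. The Poincar\'e residue $W_0\varpi/G'$
identifies $\omega_{Z_0}$ with $\cO_{Z_0}(m_1-e-1,m_2-2)$. Hence $hG'$ is a
section of $\cO_{Z_0}(m_1,m_2-1)$. As $H^1(\PP^e\times\PP^1,\cO(0,-1))=0$, we
have $h=Q/G'$ for a form $Q$ of bidegree $(m_1,m_2-1)$.

\subsubsection*{Step 4. Back to the formal scheme}

Define a meromorphic section of $\cE$ by
\[
 \theta=\frac{Q(s,\sigma)}{G'(s,\sigma)}\,\varpi(s).
\]
Then $g\theta$ is regular. We verify the hypothesis of Lemma
\ref{lem-discard}. Let $F$ be as in Step 2, and lift $\psi_F$ to $Z$ by the
valuative criterion.

From $u(g)\le\lambda u(I)$ we get $u(\sigma_0)\le8rt\,u(I)$. By \eqref{eq-R},
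this gives $u(R(s))\ge u(\sigma_0)$. So \eqref{eq-Delta} implies
\[
 u(\psi_F^*\Delta)\ge\epsilon\,u(G'(s,\sigma))+\frac1{8r}u(\sigma_0)
 =\epsilon\,u(g).
\]
The differential of $\cX'$ extends to $O$ by continuity. So Lemma
\ref{lem-pullback} shows that
\[
 \psi_F^*(h\varpi)=\frac{Q(s,\tilde\sigma)}{G'(s,\tilde\sigma)}\,\varpi(s)
\]
has order at least $\fl{\epsilon u(g)}$. On the other hand, by
\eqref{eq-Hensel},
\begin{equation}\label{eq-error}
 u\left(\frac{Q(s,\sigma)}{G'(s,\sigma)}
 -\frac{Q(s,\tilde\sigma)}{G'(s,\tilde\sigma)}\right)
 \ge3\lambda u(I)-2u(G'(s,\sigma))\ge\lambda u(I).
\end{equation}
Since $\varpi(s)$ is regular and $\lambda u(I)\ge\epsilon u(g)$, we conclude
that $u(\theta)\ge\fl{\epsilon u(g)}$.

Lemma \ref{lem-discard} now gives a section of $\cE/I^t\cE$ that agrees with
$\theta$ at the generic point of $Y_1$. If $t>j+C_2$, then \eqref{eq-h} and
\eqref{eq-error} for $F=Y_1$ show that $v(\theta)=v'(h)+v(\varpi(s))$. The
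claim follows with $C_1=C_0+C_2+v(\varpi(s))$. \qed

\section{Sections of adjoint bundles in positive characteristic}

In this section, $k$ has characteristic $p>0$, and $\cX$ is a proper formal
manifold of rank $e$ with a frame $(L,s)$. No modification is needed.

\subsection{The Cartier operator}

The affine rings of $\cX$ are regular and finite over their subrings of $p$-th
powers. So they have $p$-bases locally, and their complete and ordinary
differentials agree. Since $df\wedge dx=0$, each $f\in K$ is locally a unique
sum $\sum f_\alpha^px^\alpha$, with $0\le\alpha_i<p$ and $f_\alpha$
meromorphic. By uniqueness the $f_\alpha$ glue to elements of $K$. Iterating,
we obtain for $q=p^a$ a unique expression
\begin{equation}\label{eq-pbasis}
 f=\sum_{0\le\alpha_i<q}f_\alpha^qx^\alpha,\qquad f_\alpha\in K .
\end{equation}

The forms in $K\,dx$ are closed. The Cartier operator $\cC$ preserves regular
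forms, is $p^{-1}$-linear, and satisfies
\[
 \cC^a\Big(f\prod_ix_i^{q-1-\alpha_i}\,dx\Big)=f_\alpha\,dx .
\]
Let $g$ be a section of $L^{q-1}$, and put $f=g/s_0^{q-1}$. The form in
parentheses becomes regular after multiplication by $s_0^{(e+1)q}$. Hence
\[
 \tau_\alpha(g):=f_\alpha\,\varpi(s)
\]
is a regular section of $\Omega^e_\cX\otimes L^{e+1}$.

\begin{prop}\label{prop-Christol}
Let $B\subset K$ be the ring of functions $g/s_0^m$, with $m\ge0$ and
$g\in H^0(L^m)$. Then the $k(x)$-span of $B$ has dimension at most
$h^0(\Omega^e_\cX\otimes L^{e+1})$. It contains the algebraic closure of $k(x)$
in $K$.
\end{prop}

\begin{proof}
For the first assertion we may suppose that $h^0$ is finite. Let
$b_1,\dots,b_n$ be a basis of the space of those $b\in K$ for which
$b\varpi(s)$ is regular. Any finite subset of $B$ consists of functions
$g/s_0^{q-1}$ for one large $q$. By \eqref{eq-pbasis}, it lies in
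$\sum_ik(x)b_i^q$. For the second assertion, note that a function integral over
$k[x]$ lies in $B$, because the local rings of $\cX$ are normal.
\end{proof}

\subsection{Functions with arbitrary poles}

\begin{prop}\label{prop-p}
Suppose that $e=d$ and that some $w\in K$ is transcendental over $k(x)$. Then
$h^0(\omega_\cX\otimes L^{d+1})=\infty$.
\end{prop}

\begin{proof}
All $d$-forms are closed, so the $\tau_\alpha$ are now defined on local
sections of $L^{q-1}$. If an ideal $J$ has $b$ generators, then $J^{q(t+b)}$ is
contained in the ideal generated by $q$-th powers of elements of $J^t$. Hence
\begin{equation}\label{eq-trace}
 \tau_\alpha(J^{q(t+b)}L^{q-1})\subset J^t(\omega_\cX\otimes L^{d+1}).
\end{equation}
Let $\ord$ be the order at a fixed closed point. There is a constant $C$,
independent of $q$, such that every nonzero germ $g$ satisfies
\begin{equation}\label{eq-compare}
 \Big|\min_\alpha\ord\tau_\alpha(g)-\frac{\ord g}{q}\Big|\le C .
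\end{equation}
Indeed, the lower bound for the minimum follows from \eqref{eq-trace} with
$J=\fm$, and the upper bound from \eqref{eq-pbasis}. If $R$ is a nonzero form
of degree $r<q$ and $g=s_0^{q-1-r}R(s)$, then the $f_\alpha$ are constants.
After enlarging $C$, we thus have $\ord R(s)\le Cq$.

Write $w=\sigma_1/\sigma_0$ with sections of a line bundle $M$. Fix $j\ge1$ and
$t>pj+2C$, and put $n=(4pj)^d$. By counting dimensions, for each $m\ge1$ there
is a nonzero form $P$ of bidegree $(m,n)$ with $\ord P(s,\sigma)\ge4pjm$. This
order is finite, since $w$ is transcendental. Choose the power $q$ of $p$ with
\[
 jq\le\ord P(s,\sigma)<pjq .
\]
Then $q>4m$. Put $r=q-1-m\ge q/2$ and $l=q(t+b)$, where $b$ bounds the local
number of generators of $I$. By the Artin--Rees lemma there is $c$, independent
of $m$, with $(I^{l+c}:\sigma_0^n)\subset I^l$.

The projective closure of the cone defined by
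$\operatorname{gr}_I(\cO_\cX/(\sigma_0^n))$ is proper, of dimension at most
$d-1$. Counting sections on it gives
\[
 h^0\big(L^r\otimes\cO_\cX/((\sigma_0^n)+I^{l+c})\big)=O(q^{d-1})
\]
as $m\to\infty$. So for large $m$ there is a nonzero form $R$ of degree $r$
such that, locally, $R(s)\equiv\rho\,\sigma_0^n$ modulo $I^{l+c}$. The local
functions $\rho$ glue to a section of $L^r\otimes M^{-n}$ modulo $I^l$, and
$\ord\rho\le Cq$.

Thus $g=\rho P(s,\sigma)$ is a section of $L^{q-1}$ modulo $I^l$, of order
between $jq$ and $(pj+C)q$. By \eqref{eq-trace}, the $\tau_\alpha(g)$ are
sections of $\omega_\cX\otimes L^{d+1}$ modulo $I^t$. By \eqref{eq-compare},
one of them has order between $j-C$ and $pj+2C$. Apply Lemma \ref{lem-ML}.
\end{proof}

\section{The dichotomy and its applications}

In this section, we collect the results and apply them to completions of
varieties and to closures. The characteristic is again arbitrary.

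\subsection{The main theorems}

\begin{thm}\label{thm-dichotomy}
Let $\cX$ be a proper formal manifold of dimension $d$. Exactly one of the
following holds.
\begin{enumerate}
\item $K(\cX)$ is finitely generated over $k$, of transcendence degree at most
$d$, and every vector bundle on $\cX$ has $h^0<\infty$.
\item $K(\cX)$ has transcendence degree at least $2^{\aleph_0}$, and some line
bundle on $\cX$ has $h^0=\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
If some vector bundle has $h^0=\infty$, then 2 holds by Lemma
\ref{lem-lacunary}. Otherwise choose a frame $(L,s)$. It suffices to show that
$[K:k(x)]$ is finite. In characteristic zero this is Theorem \ref{thm-zero}.

In characteristic $p$, let $w=\sigma_1/\sigma_0\in K$ with $\sigma_i\in H^0(M)$.
Apply Proposition \ref{prop-Christol} to the frame $(L\otimes M,\sigma_0s)$.
Its ring $B$ contains all powers of $w$, so $w$ is algebraic over $k(x)$. The
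same proposition for $(L,s)$ then bounds $[K:k(x)]$.
\end{proof}

\begin{thm}\label{thm-bound}
Let $\cX$ be a proper formal manifold of dimension $d$. Let $s_0,\dots,s_d$ be
sections of a line bundle $L$ such that the functions $x_i=s_i/s_0$ satisfy
$dx\neq0$. Then
\[
 [K(\cX):k(x)]\le h^0(\cX,\omega_\cX\otimes L^{d+1}),
\]
and one side is finite if and only if the other is.
\end{thm}

\begin{proof}
The inequality follows from Theorem \ref{thm-zero}, or from Propositions
\ref{prop-Christol} and \ref{prop-p}. If the left side is finite, so is the
right side, by Lemma \ref{lem-lacunary}.
\end{proof}

\begin{expl}
For the completion of $\PP^d$ along a line and $L=\cO(1)$, both sides are $1$
by \cite[Th.\ 3.3]{HM}, and the exponent $d+1$ cannot be lowered. Over $\CC$
and for $d\ge2$, every transcendence degree from $0$ to $d$ occurs in the first
case of Theorem \ref{thm-dichotomy}, by the examples of Falla Luza, Loray and
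Pereira \cite{FLP}.
\end{expl}

\subsection{The condition G2}

\begin{cor}
Let $X$ be a normal variety, and $Y$ a nonempty connected closed subset that is
proper over $k$. Then either $Y$ is G2 in $X$, or $K(X_{/Y})$ has transcendence
degree at least $2^{\aleph_0}$. In particular, if $K(X_{/Y})$ is algebraic over
$K(X)$, then it is finite over $K(X)$.
\end{cor}

\begin{proof}
The ring $K(X_{/Y})$ is a field \cite[\S1]{HM}. Take an alteration $X'\to X$
with $X'$ smooth \cite{dJ}, and let $Y'$ be the preimage of $Y$. By
\cite[Th.\ 2.7]{HM}, $K(X'_{/Y'})=K(X')\otimes_{K(X)}K(X_{/Y})$. So the function
field of a connected component of $X'_{/Y'}$ is finite over $K(X_{/Y})$. Apply
Theorem \ref{thm-dichotomy} to that component.
\end{proof}

\begin{cor}\label{cor-G2}
Let $X$ be a smooth projective variety of dimension $d\ge2$, with a very ample
line bundle $L$. Let $Y$ be a nonempty connected closed subset. Then
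\[
 (L^d)\cdot[K(X_{/Y}):K(X)]\le h^0(X_{/Y},\omega_X\otimes L^{d+1}),
\]
and the following are equivalent:
\begin{enumerate}
\item $Y$ is G2 in $X$.
\item Every vector bundle on $X_{/Y}$ has $h^0<\infty$.
\item $H^{d-1}(X\setminus Y,\cF)$ is finite dimensional for every coherent
sheaf $\cF$ on $X$.
\item $H^{d-1}(X\setminus Y,L^{-d-1})$ is finite dimensional.
\item $h^0(X_{/Y},\omega_X\otimes L^{d+1})<\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
General sections $s_0,\dots,s_d$ of $L$ define a finite separable morphism to
$\PP^d$ of degree $(L^d)$. So Theorem \ref{thm-bound} gives the inequality and
$5\Rightarrow1$. Theorem \ref{thm-dichotomy} gives $1\Rightarrow2$.

For a vector bundle $\cE$ on $X$, the space
$H^0(X_{/Y},\cE^\vee\otimes\omega_X)$ is dual to $H^d_Y(X,\cE)$
\cite[III, Th.\ 3.3]{Ha70}. By the local cohomology sequence, it is finite
dimensional if and only if $H^{d-1}(X\setminus Y,\cE)$ is. This proves
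$4\Rightarrow5$, and also $2\Rightarrow3$ for vector bundles. The latter
extends to coherent sheaves, since $H^d(X\setminus Y,-)=0$ by Lichtenbaum's
theorem. Finally $3\Rightarrow4$ is trivial.
\end{proof}

\begin{rem}\label{rem-Speiser}
Suppose that $H^{d-1}(X\setminus Y,\cF)=0$ for all coherent $\cF$. By the same
duality, every section of $L^m$ on $X_{/Y}$ comes from $X$. So every formal
meromorphic function integral over $k[x]$ is rational. Since $Y$ is G2 by
Corollary \ref{cor-G2}, it is G3. This implication is not new: it is stated by
Speiser \cite[(3.2)]{Speiser}. De Fernex and Lau \cite{dFL} quote it with G2 as
an additional hypothesis, and describe the removal of that hypothesis as a
claim of Speiser. The argument above gives an independent proof.
\end{rem}

\subsection{Closures and formal leaves}

Following \cite{Yasuda}, a morphism $\cX\to\PP^N$ is a \emph{pseudo-immersion}
if its restriction to each ordinary subscheme is an immersion. Its
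\emph{Zariski closure} $\overline\cX$ is the smallest ordinary closed subscheme
through which it factors. This is a variety of dimension at least $d$, whose
function field is contained in $K(\cX)$.

\begin{cor}\label{cor-closure}
Let $\cX\to\PP^N$ be a pseudo-immersion of a proper formal manifold of
dimension $d$, and put $h=h^0(\cX,\omega_\cX(d+1))$.
\begin{enumerate}
\item If $h<\infty$, then $\overline\cX$ has dimension $d$ and degree at most
$h$. Every other pseudo-immersion of $\cX$ into a projective space also has
closure of dimension $d$.
\item If $h=\infty$, then $\cX$ has pseudo-immersions into projective spaces
with closures of arbitrarily large dimension.
\end{enumerate}
\end{cor}

\begin{proof}
The morphism is injective on tangent spaces. So general linear forms
$s_0,\dots,s_d$ give a frame, and the sections $\varpi(s)$ generate
$\omega_\cX(d+1)$.

1. By Theorem \ref{thm-bound}, $K(\cX)$ has transcendence degree $d$, and
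$\deg\overline\cX=[k(\overline\cX):k(x)]\le h$.

2. By Lemma \ref{lem-lacunary}, finite generating sets of sections of
$\omega_\cX(d+1)$ define morphisms whose images have Zariski closures of
arbitrarily large dimension. Take the product with the given pseudo-immersion,
and compose with a Segre embedding.
\end{proof}

Now let $X$ be a smooth projective variety over $\CC$ with a foliation whose
leaves have dimension $r$. Let $C$ be a smooth complete connected curve in the
smooth locus of the foliation. By the formal Frobenius theorem
\cite{Miyaoka,BM}, the formal leaves through the points of $C$ form a closed
subscheme $\cL_C$ of $(C\times X)_{/\Delta_C}$, smooth over $C$. It is a proper
formal manifold of dimension $r+1$.

\begin{cor}
Let $L$ be very ample on $C\times X$. If
$h^0(\cL_C,\omega_{\cL_C}\otimes L^{r+2})$ is finite, then every leaf that
meets $C$ is algebraic. Otherwise $K(\cL_C)$ has transcendence degree at least
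$2^{\aleph_0}$.
\end{cor}

\begin{proof}
In the first case the Zariski closure of $\cL_C$ has dimension $r+1$, by
Corollary \ref{cor-closure}. Its fibers over $C$ have dimension $r$ and contain
the formal leaves. In the second case apply Lemma \ref{lem-lacunary}.
\end{proof}

\end{document}
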